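# Scalar Curvature Splittings: The Size of the Singular Sets

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction (1.1 Singular Splitting Factors, 1.2 Statement of Results, 1.3 Basic Concepts). 2 Slicing the Lawson Cone (2.1 Subcalibrations, 2.2 Radial Ground States, 2.3 The Extremal Slicing). 3 Minimal Factors (3.1 Iterated Factors, 3.2 Dimension of $\Sigma\subset(H,d_{\mathcal S})$).

## 1 Introduction

To study a lower scalar curvature bound on $M^{n+1}$ by splitting, one passes to an area minimizing hypersurface, equips it with a weight or a conformal factor, and minimizes again. For $n\ge 7$ the first hypersurface may be singular in codimension $7$. All later minimizers then live in singular spaces, with weights that degenerate along the singular set.

### 1.1 Singular Splitting Factors

There are two theories which keep these singular points as part of the space. Schoen and Yau [SY] construct **minimal slicings** $V^k\subset\dots\subset V^n\subset M^{n+1}$ and prove that each slice is smooth outside a set of codimension $3$. This leaves a gap between their bound and the codimension $7$ known for a single minimizer. Lohkamp [L] introduces **minimal factors**, which are conformal deformations of $V^n$ with $\mathrm{scal}>0$. He shows that they are Ahlfors regular and satisfy Poincaré and isoperimetric inequalities, so that one can minimize area in them.

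We determine how large the singular sets are in both theories.

**Size of the Singular Sets**

- *Codimension $3$ is the exact answer for minimal slicings. It occurs in every ambient dimension $\ge 8$.*
- *Iterated minimal factors also reach codimension $3$, and the Poincaré inequality is lost on the way.*
- *Measured in the metric of a single minimal factor, the optimal codimension bound is $2$ rather than $7$.*

All examples come from one cone. The Lawson cone over $S^2\times S^4$ can be cut four times by coordinate hyperplanes, and each cut is minimizing in the preceding one. Every cut lowers the dimension and keeps the singular point.

**Comparison with Other Approaches** Recent proofs of the positive mass theorem and related obstructions push the singular set to infinity after each step [BHHSZ], [BW], [BZ]. Our examples show that in the two earlier schemes the later minimizers need not avoid that set on their own. Another approach removes singularities by perturbing the metric, which is possible up to ambient dimension $11$ [CMSW]. The larger question, whether this works in all dimensions, is not settled here. Our results are sharpness theorems for the local regularity theory, and we do not claim that the examples persist under perturbations.

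### 1.2 Statement of Results

The definitions are recalled in Ch. 1.3. We write $\Sigma_V$ for the singular set of $V$.

**Theorem 1.2.1 (Optimal Regularity of Minimal Slicings)** *Let $n\ge7$. In any minimal slicing of a smooth manifold $M^{n+1}$ we have*
$$\dim\Sigma_{V^k}\le\min\{n-7,\;k-3\},\qquad 3\le k\le n. \tag{1}$$
*There is a minimal slicing of a domain in the flat manifold $\mathbb R^8\times T^{n-7}$ for which equality holds for **all** these $k$ simultaneously.*

Inequality (1) follows from the results of Federer and of Schoen and Yau. The new assertion is its sharpness. The slices are built from the cones
$$C_b:=\{(x,y)\in\mathbb R^3\times\mathbb R^{b+1}\;|\;2|x|^2=|y|^2\},\qquad b=0,\dots,4. \tag{2}$$
Here $\dim C_b=b+3$ and $C_{b-1}=C_b\cap\{y_{b+1}=0\}$. Each $C_b$ is singular exactly at $0$, and $C_4\subset\mathbb R^8$ is the Lawson cone.

**Theorem 1.2.2 (Iterated Minimal Factors)** *For $b=0,\dots,4$, let $X_b$ be the minimal factor of $C_b$ with any parameter $\lambda_b\in(0,\frac12]$. Then we have:*

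- *For $b=1,\dots,4$, the cone $C_{b-1}$ is an **area minimizing boundary** in $X_b$.*
- *The three-dimensional factor $X_0$ is singular and its regular part is **disconnected**. It admits no Poincaré inequality and no relative isoperimetric inequality.*

Thus the inequalities which [L] establishes for the first factor are not inherited under repeated splitting.

Finally, we consider a single minimal factor $(H,d_{\mathcal S})$ of a hypersurface $H^n$ in Lohkamp's class $\mathcal G_n$.

**Theorem 1.2.3 (Singular Sets of Minimal Factors)**

- *For any singular $H\in\mathcal G_n$ and any $0<\lambda<\lambda_H$, the set $\Sigma_H\subset(H,d_{\mathcal S})$ has **vanishing $(n-2)$-dimensional Hausdorff measure**.*
- *For $n\ge8$ and $H=C_4\times\mathbb R^{n-7}$, the Hausdorff dimension of $\Sigma_H\subset(H,d_{\mathcal S})$ is **strictly larger than $n-7$** for every $\lambda\in(0,\lambda_H)$. It tends to $n-2$ as $\lambda\to\lambda_H$.*

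**Remark 1.2.4** The December 2020 version of [L] states the bound $n-7$ for this dimension. Theorem 1.2.3 corrects it. The lemma *Hausdorff Dimension of Axes* in [L] treats a Euclidean dilation by $\tau$ as multiplying $d_{\mathcal S}$ by $\tau$. The actual factor is $\tau^\theta$ with $\theta<1$. The results we quote from [L] do not use that lemma.

**Organization of the Paper** In Ch. 2 we show that $C_{b-1}\subset C_b$ is minimizing for all radial weights of moderate growth. Then we follow the Schoen–Yau weights through the slicing and check that they stay in this range. In Ch. 3 we apply the same criterion to conformal weights and prove Theorem 1.2.3.

### 1.3 Basic Concepts

**A. Weighted Minimizers** Let $V^k\subset V^{k+1}$ be integral currents, $\Omega$ an open set, and $\rho>0$ a function on the regular part of $V^{k+1}\cap\Omega$. We call $V^k$ **$\rho$-minimizing** in $V^{k+1}\cap\Omega$ if
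$$\int_\Omega\rho\,d\|V^k\|\le\int_\Omega\rho\,d\|V^k+\partial R\|$$
for every integral $(k+1)$-current $R$ with compact support in $V^{k+1}\cap\Omega$. The support of $R$ may meet the singular set.

**B. Minimal Slicings** [SY] We start with $V^{n+1}=M$ and $u_{n+1}=1$, and we work on nested domains $\Omega_n\supset\Omega_{n-1}\supset\cdots$. Given $V^{k+1}$ and the weight $\rho_{k+1}=u_{k+1}\cdots u_{n+1}$, the next slice $V^k$ is a $\rho_{k+1}$-minimizer in $V^{k+1}\cap\Omega_k$.

Let $\nu_k$ and $A_k$ be the unit normal and the second fundamental form of $V^k\subset V^{k+1}$. The second variation of the weighted area is
$$S_k(\varphi)=\int_{V^k}\Big(|\nabla\varphi|^2-\big(|A_k|^2+\mathrm{Ric}_{V^{k+1}}(\nu_k,\nu_k)-\nabla^2\log\rho_{k+1}(\nu_k,\nu_k)\big)\varphi^2\Big)\rho_{k+1}.$$
With $|\tilde A_k|^2:=|A_k|^2+\sum_{p>k}(\nu_k\log u_p)^2$, it is modified to
$$Q_k(\varphi)=S_k(\varphi)+\frac38\int_{V^k}\Big(|\tilde A_k|^2+\epsilon_n\sum_{p=k+1}^{n}\big(|\nabla^{V^k}\log u_p|^2+|\tilde A_p|^2\big)\Big)\varphi^2\rho_{k+1}. \tag{3}$$
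The function $u_k>0$ is a first Dirichlet eigenfunction of $Q_k$ on $V^k\cap\Omega_k$, relative to $L^2(\rho_{k+1})$. Schoen and Yau take $\epsilon_n=\frac1{3(n+1)}$. Our construction works for any $\epsilon_n\ge0$.

The regularity theorem of [SY] says that $\dim\Sigma_{V^k}\le k-3$.

**C. Minimal Factors** [L] The class $\mathcal G_n$ consists of the area minimizing boundaries in $\mathbb R^{n+1}$ and a class of compact almost minimizers, which includes the compact area minimizers. A singular $H\in\mathcal G_n$ carries an $\mathcal S$-transform $\langle A\rangle$. This is a function on $H\setminus\Sigma$ that scales like $|A|$ and satisfies $\langle A\rangle\ge \mathrm{dist}(\cdot,\Sigma)^{-1}$. We use a transform that is invariant under Euclidean motions, as the standard ones are.

Let $L_H=-\Delta+\frac{n-2}{4(n-1)}\mathrm{scal}_H$, and let $\lambda_H$ be the principal eigenvalue of $\langle A\rangle^{-2}L_H$. For $0<\lambda<\lambda_H$ one takes a positive supersolution $\Phi$ of
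$$L_H\Phi=\lambda\langle A\rangle^2\Phi. \tag{4}$$
It is required to be a solution near $\Sigma$, and everywhere in the Euclidean case. It must also have **minimal growth**: at each singular point, $\Phi/w\to0$ for some positive supersolution $w$. The completion of $\Phi^{4/(n-2)}g_H$ is the minimal factor $(H,d_{\mathcal S})$.

For the cones $C_b$ we use the same definition with $\langle A\rangle$ replaced by $1/r$, where $r$ is the distance to the tip. On $C_4$ this only rescales $\lambda$. By conformal covariance, the resulting metrics depend only on the cylinder metric $r^{-2}g$. Hence we get the same family of factors if we start from the metric that $X_{b+1}$ induces on $C_b$.

**D. Estimates for $\Phi$** The following results from [L] are used only for the first part of Theorem 1.2.3. The constants $c,C\ge1$ and $\sigma\in(0,1)$ depend on $H$ and $\Phi$.

- **D.1.** Any two points $p,q\in H$ are joined by a curve of length $2\ell\le c\,d_H(p,q)$ whose midpoint $m$ satisfies $B_{\sigma\ell}(m)\subset H\setminus\Sigma$ and
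$$\sup_{B_{\sigma\ell}(m)}\Phi\le C\inf_{B_{\sigma\ell}(m)}\Phi,\qquad d_{\mathcal S}(p,q)\le C\,\ell\,\Phi(m)^{2/(n-2)}.$$
These are the *Transversal Harnack Inequalities* and the *Path Integral Estimate* in [L, Ch. 3.3], applied to the core curve from $p$ to $q$.
- **D.2.** The function $\langle A\rangle^2\Phi^2$ is integrable near each compact subset of $\Sigma$. This is shown in the proof of *Finiteness of $\mu_{\mathcal S}$* in [L, Ch. 3.2].
- **D.3.** The undeformed space $(H,d_H)$ is Ahlfors $n$-regular.

## 2 Slicing the Lawson Cone

The link of $C_b$ is $S^2(\sqrt{1/3})\times S^b(\sqrt{2/3})$. The curvature formulas for cones give
$$\mathrm{Ric}_{C_b}(\nu,\nu)=\frac{\frac32(b-1)-(b+1)}{r^2}=\frac{b-5}{2r^2},\qquad \mathrm{scal}_{C_b}=\frac{(b-1)(b-8)}{2r^2}, \tag{5}$$
where $\nu$ is a unit vector tangent to the factor $S^b$. For $b\ge1$, the hypersurface $C_{b-1}\subset C_b$ is the fixed set of a reflection, so it is totally geodesic. The cone $C_4\subset\mathbb R^8$ has $|A|^2=6/r^2$, and it is area minimizing by Simões [Si], see also Lawson [La].

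### 2.1 Subcalibrations

For a radial weight $\rho(r)>0$ we define its **growth rate** $\beta(r):=-r\rho'(r)/\rho(r)$. Thus $r^{-\beta}$ has constant growth rate $\beta$. Let $T^l$, $l\ge0$, be a flat product of circles.

**Proposition 2.1.1 (Minimizing Cuts)** *Let $1\le b\le4$, and let $\rho$ be a smooth radial weight on $(0,R_0]$ with*
$$\beta(r)<\frac{b+3}{4}. \tag{6}$$
*Then $C_{b-1}\times T^l$ is $\rho$-minimizing in $(C_b\times T^l)\cap\{r<R_0\}$.*

**Proof** We use a subcalibration, as De Philippis and Paolini [DP] do for the Simons cone.

**Step 1 (The Vector Field)** Put $s:=y_{b+1}/|y|$. On the link of $C_b$ we have
$$\Delta s=-\tfrac32\,b\,s,\qquad |\nabla s|^2=\tfrac32(1-s^2).$$
On the cone, the gradient of $r^2s$ therefore has length $rW$, where $W^2=\frac32+\frac52s^2$. So
$$Z:=\frac{\nabla(r^2s)}{rW}=\frac{2s\,\partial_r+r\nabla s}{W}$$
is a smooth unit vector field on the regular part. Along $\{s=0\}$ it is the outer normal of $E_0:=\{s<0\}$. Since $\dim C_b=b+3$, we get
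$$\frac r\rho\,\mathrm{div}(\rho Z)=\frac{2s(b+2-\beta)}{W}-\frac{3bs}{2W}-\frac{15\,s(1-s^2)}{4W^3}=\frac sW\Big(\frac b2+4-2\beta-\frac{15(1-s^2)}{4W^2}\Big).$$
The last fraction is at most $\frac52$. Hence the bracket is at least $\frac{b+3}2-2\beta$, which is positive by (6). We conclude that
$$\mathrm{div}(\rho Z)\ \text{ has the sign of }\ s. \tag{7}$$

**Step 2 (Comparison)** On the regular part of $C_b\times T^l$, a competitor is the boundary of an integer valued $BV_{loc}$-function $v$ that equals $\chi_{E_0}$ near $r=R_0$. Truncating $v$ to the range $[0,1]$ does not increase its weighted total variation. So we may assume $v=\chi_E$.

Let $0\le\eta(r)\le1$ vanish for $r\le\varepsilon$, equal $1$ for $r\ge2\varepsilon$, and satisfy $|\eta'|\le2/\varepsilon$. The divergence theorem on $\{r<R_0\}$ gives
$$\int_{\partial^*E}\rho\;\ge\;\int_{\partial^*E}\eta\rho\,\langle Z,\nu_E\rangle=\int_{\partial E_0}\eta\rho+\int(\chi_E-\chi_{E_0})\big(\eta\,\mathrm{div}(\rho Z)+\rho\,Z(\eta)\big).$$
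By (7) we have $(\chi_E-\chi_{E_0})\,\mathrm{div}(\rho Z)\ge0$. By (6) we have $\rho\le Cr^{-(b+3)/4}$, so the term containing $Z(\eta)$ is $O(\varepsilon^{\,b+2-(b+3)/4})$. Letting $\varepsilon\to0$ proves the claim. $\square$

### 2.2 Radial Ground States

We call a weight **tame of exponent $\beta$** on $(0,R_0]$ if it equals $r^{-\beta}h(r^2)$, where $h$ is positive and real analytic near $[0,R_0^2]$. Its growth rate is then an analytic function of $r^2$, with value $\beta$ at $r=0$.

**Lemma 2.2.1 (Radial Ground States)** *Let $Y=C\times T^l$, where $C$ is a $d$-dimensional cone over a closed manifold. Let $\rho$ be tame of exponent $\beta$ on $(0,R_0]$, and let $v$ be real analytic near $[0,R_0^2]$. Assume that for some $t\in\mathbb R$*
$$(t-\beta)(d-2-t)>v(0). \tag{8}$$
*Then the form*
$$Q(\varphi)=\int_Y\Big(|\nabla\varphi|^2-\frac{v(r^2)}{r^2}\varphi^2\Big)\rho$$
*has a positive radial first Dirichlet eigenfunction $u$ on $\{r<R_0\}$. For every $R_1<R_0$, the weight $u\rho$ is tame on $(0,R_1]$, with an exponent $\beta'<t$.*

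**Proof** Put $D:=d-2-\beta$. By (8), the equation $\kappa(D-\kappa)=v(0)$ has two distinct real roots, and $t-\beta$ lies strictly between them. Let $\kappa$ be the smaller root. Then $2\kappa<D$ and $\beta+\kappa<t$.

For $u=r^{-\kappa}f(r)$, the eigenvalue equation with eigenvalue $\mu$ reads
$$(\omega f')'=-(\mu+U)\,\omega f,$$
where
$$\omega=r^{d-1-2\kappa}\rho,\qquad U=\frac{v(r^2)-\kappa\,(d-2-\beta(r)-\kappa)}{r^2}.$$
The numerator of $U$ vanishes at $0$, so $U$ is bounded and analytic in $r^2$. The indicial roots of this equation are $0$ and $2\kappa-D<0$. Frobenius theory gives a solution $f_\mu$ on $[0,R_0]$ with $f_\mu(0)=1$, which is analytic in $r^2$ and depends continuously on $\mu$.

For $\mu<-\sup U$ the function $f_\mu$ is increasing. For large $\mu$ it has a zero, by Sturm comparison. Let $\mu_1$ be the least $\mu$ for which $f_\mu$ has a zero in $(0,R_0]$. An interior zero would be simple and would persist when $\mu$ is lowered. Hence $f_{\mu_1}>0$ on $[0,R_0)$ and $f_{\mu_1}(R_0)=0$. We set $u:=r^{-\kappa}f_{\mu_1}$.

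For any smooth $\psi$ with compact support in $\{0<r<R_0\}$, radial or not, integration by parts gives
$$Q(u\psi)-\mu_1\int_Y u^2\psi^2\rho=\int_Y u^2|\nabla\psi|^2\rho\;\ge\;0.$$
Since $2\kappa<D$, we have $\int_Y(|\nabla u|^2+r^{-2}u^2)\rho<\infty$. So $u$ is a limit of compactly supported functions in this norm. Thus $u$ is a first eigenfunction, and $u\rho$ has exponent $\beta'=\beta+\kappa<t$. $\square$

### 2.3 The Extremal Slicing

**Proof of Theorem 1.2.1**

**Step 1 (Upper Bound)** Away from $\Sigma_{V^{k+1}}$, the slice $V^k$ minimizes area for the smooth metric $\rho_{k+1}^{2/k}g$. By Federer [F], its singular set there has dimension at most $k-7$. By induction, $\dim\Sigma_{V^k}\le n-7$. Together with the theorem of Schoen and Yau, this gives (1).

**Step 2 (The Slices)** In $M=\mathbb R^8\times T^{n-7}$ we set
$$V^{n-4+b}:=C_b\times T^{n-7}\quad(0\le b\le4),\qquad V^k:=C_0\times T^{k-3}\quad(3\le k\le n-4),$$
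using a flag of coordinate subtori. The singular set of $V^k$ is $\{r=0\}$, a torus of dimension $\min\{n-7,k-3\}$. It remains to show that these form a minimal slicing on domains $\Omega_k=\{r<R_k\}$, for suitable radii $1=R_n>R_{n-1}>\dots>R_3>0$.

The first slice $V^n$ is area minimizing, since we can apply the minimizing property of $C_4$ on each fiber $\mathbb R^8\times\{z\}$. On $V^n$, the form (3) is the form of Lemma 2.2.1 with
$$d=7,\qquad\rho=1,\qquad v=\tfrac58\cdot6=\tfrac{15}4.$$
Condition (8) holds for $t=\frac{15}{16}$, because $\frac{15}{16}\cdot\frac{65}{16}>\frac{15}4$. So $\rho_n=u_n$ is tame with an exponent $\beta_4<\frac{15}{16}$.

**Step 3 (Four Cuts through the Tip)** We define
$$t_4=\tfrac{15}{16},\qquad t_3=\tfrac{11}{10},\qquad t_2=\tfrac65,\qquad t_1=1,\qquad t_0=0.$$
Let $1\le b\le4$. Assume that the slicing has been constructed down to $V^{k+1}=C_b\times T^{n-7}$, that all $u_p$ with $p>k$ are tame near $r=0$, and that $\rho_{k+1}$ has exponent $\beta_b<t_b$.

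We have $t_b\le\frac{b+3}4$. Hence (6) holds on $(0,R_k]$ for a sufficiently small $R_k<R_{k+1}$. By Proposition 2.1.1, $V^k=C_{b-1}\times T^{n-7}$ is $\rho_{k+1}$-minimizing in $V^{k+1}\cap\Omega_k$.

Now we compute $Q_k$. Every slice after the first is totally geodesic in its predecessor, and its normal is orthogonal to $\partial_r$. Therefore
$$\tilde A_p=0\ \text{ for }k\le p<n,\qquad|\tilde A_n|^2=\frac6{r^2},\qquad-\nabla^2\log\rho_{k+1}(\nu_k,\nu_k)=\frac{\beta(r)}{r^2},$$
where $\beta(r)$ is the growth rate of $\rho_{k+1}$. Using (5), we see that $Q_k$ is the form of Lemma 2.2.1 with $d=b+2$ and
$$v(r^2)=\frac{b-5}2+\beta(r)-\frac38\,\epsilon_n\Big(6+\sum_{p=k+1}^n\big(ru_p'/u_p\big)^2\Big).$$
In particular $v(0)\le\frac{b-5}2+\beta_b$. So condition (8) holds with $t=t_{b-1}$ provided $G_b(\beta_b)>0$, where
$$G_b(\beta):=(t_{b-1}-\beta)(b-t_{b-1})-\beta-\frac{b-5}2 .$$
Each $G_b$ is strictly decreasing, and
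$$G_4(t_4)=\tfrac{27}{800},\qquad G_3(t_3)=\tfrac2{25},\qquad G_2(t_2)=\tfrac1{10},\qquad G_1(t_1)=0.$$
Since $\beta_b<t_b$, we get $G_b(\beta_b)>0$. Lemma 2.2.1 provides $u_k$, and $\rho_k$ is tame with an exponent $\beta_{b-1}<t_{b-1}$. After four such steps we reach $C_0\times T^{n-7}$, with a weight of negative exponent.

**Step 4 (Cutting the Torus)** Assume that $V^{k+1}=C_0\times T^{k-2}$, $k\ge3$, carries a tame weight $\rho_{k+1}$ of exponent $\beta<0$. Choose any $R_k<R_{k+1}$, and let $z$ be the last circle coordinate.

For every cutoff $0\le\eta(r)\le1$ with compact support in $(0,R_k)$, the field $\eta\rho_{k+1}\partial_z$ is divergence free. Its flux through a competitor $V^k+\partial R$ thus equals $\int_{V^k}\eta\rho_{k+1}$. This flux is at most the weighted area of the competitor. Letting $\eta\uparrow1$ shows that $V^k$ is $\rho_{k+1}$-minimizing.

The potential in $S_k$ vanishes, so $Q_k$ is the form of Lemma 2.2.1 with $d=3$ and $v(0)\le0$. Since $\beta<0$, condition (8) holds with $t=0$. We obtain $u_k$, and $\rho_k$ again has negative exponent. This completes the induction. $\square$

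**Remark 2.3.1** Proposition 2.1.1 also applies to $\rho=1$. So the same chain consists of nested minimizers of the unweighted area.

The example does not cover torical symmetrization, where one uses $S_k$ in place of $Q_k$. In that case the first weight has exponent $2$, and $C_3\subset C_4$ is unstable. Indeed, the coefficient $\frac32$ of its Jacobi potential then exceeds the Hardy constant $1$.

## 3 Minimal Factors

### 3.1 Iterated Factors

**Proof of Theorem 1.2.2** Put $k=b+3$. By (5), the function $r^{-\alpha}$ solves $L_{C_b}\Phi=\lambda_b\,r^{-2}\Phi$ exactly when
$$\alpha(k-2-\alpha)=\lambda_b+a_k,\qquad a_k:=\frac{(k-2)(b-1)(8-b)}{8(k-1)}. \tag{9}$$
For $b\ge1$ we compare with $\tau_k:=\frac{k(k-2)}{8(k-1)}$:

| $k$ | $7$ | $6$ | $5$ | $4$ |
|---|---|---|---|---|
| $a_k$ | $5/4$ | $1$ | $9/16$ | $0$ |
| $\tau_k$ | $35/48$ | $3/5$ | $15/32$ | $1/3$ |
| $\tau_k(k-2-\tau_k)$ | $7175/2304$ | $51/25$ | $1215/1024$ | $5/9$ |

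In each column the last entry exceeds $a_k+\frac12$. So (9) has two distinct real roots, and the smaller root $\alpha$ satisfies $\alpha<\tau_k$. Comparison with the solution belonging to the larger root shows that $\Phi=r^{-\alpha}$ has minimal growth.

Hypersurface area in $X_b$ is the area in $C_b$ with weight $\Phi^{2(k-1)/(k-2)}$. The growth rate of this weight is
$$\frac{2(k-1)}{k-2}\,\alpha<\frac k4=\frac{b+3}4 .$$
Proposition 2.1.1 now gives the first assertion.

For $b=0$, equation (9) reads $\alpha(1-\alpha)=\lambda_0-\frac12$. Its smaller root satisfies $\alpha\le0$. Hence $X_0$ is a Riemannian cone over two disjoint round $2$-spheres.

Let $\hat r$ be the distance to the tip in $X_0$. Put $f_\varepsilon:=\pm\min\{1,\hat r/\varepsilon\}$, with opposite signs on the two halves. On the unit ball $B$ around the tip, $f_\varepsilon$ has mean value zero. As $\varepsilon\to0$,
$$\int_B|f_\varepsilon|\to\mathrm{Vol}(B),\qquad\int_{X_0}|\nabla f_\varepsilon|=O(\varepsilon^2).$$
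This rules out a Poincaré inequality, even with an enlarged ball on the right hand side. It also shows that each half of $X_0$ has perimeter zero, which rules out a relative isoperimetric inequality. $\square$

### 3.2 Dimension of $\Sigma\subset(H,d_{\mathcal S})$

The upper bound comes from an estimate of distances between singular points by the weighted $L^2$-norm of $\Phi$. All balls and integrals below refer to the undeformed metric.

**Lemma 3.2.1 (Distance Estimate)** *There is a constant $C=C(H,\Phi)$ so that for all $p,q\in\Sigma$*
$$d_{\mathcal S}(p,q)^{n-2}\le C\int_{B_{c\,d_H(p,q)}(p)}\langle A\rangle^2\Phi^2 .$$

**Proof** Take $\ell$ and $m$ from D.1, and put $B:=B_{\sigma\ell}(m)$. Then
$$B\subset B_{2\ell}(p)\subset B_{c\,d_H(p,q)}(p).$$
Since $p\in\Sigma$, we have $\langle A\rangle\ge(2\ell)^{-1}$ on $B$. By D.1 we have $\Phi\ge C^{-1}\Phi(m)$ on $B$, and by D.3 the volume of $B$ is at least $C^{-1}\ell^n$. Hence
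$$\ell^{n-2}\Phi(m)^2\le C\int_B\langle A\rangle^2\Phi^2 .$$
The second inequality in D.1, raised to the power $n-2$, finishes the proof. $\square$

**Proof of Theorem 1.2.3**

**Step 1 (Vanishing of the Measure)** Let $K\subset\Sigma$ be compact. Choose a maximal $\varepsilon$-separated set $\{p_i\}\subset K$ relative to $d_H$. The sets $K_i:=K\cap B_\varepsilon(p_i)$ cover $K$. By D.3, the balls $B_{(2c+1)\varepsilon}(p_i)$ have overlap bounded independently of $\varepsilon$. Lemma 3.2.1 gives
$$\sum_i\big(\mathrm{diam}_{d_{\mathcal S}}K_i\big)^{n-2}\le C\int_{\{\mathrm{dist}(\cdot,K)<(2c+1)\varepsilon\}}\langle A\rangle^2\Phi^2 .$$
The set $K$ has volume zero, so by D.2 the right hand side tends to zero with $\varepsilon$. Thus $K$ has vanishing $(n-2)$-dimensional Hausdorff measure for $d_{\mathcal S}$. Since $\Sigma$ is a countable union of compact sets, the first assertion follows.

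**Step 2 (Sharpness)** Let $H=C_4\times\mathbb R^{n-7}$ with $n\ge8$, and let $r$ be the distance to $\Sigma=\{0\}\times\mathbb R^{n-7}$. The motions and dilations preserving $H$ act transitively on $H\setminus\Sigma$. Hence $\langle A\rangle=c_0/r$ for a constant $c_0>0$. Equation (4) becomes
$$-\Delta\Phi=\frac{\Lambda}{r^2}\,\Phi,\qquad\Lambda:=\frac{3(n-2)}{2(n-1)}+\lambda c_0^2 .$$
The optimal Hardy constant on the product of a $7$-dimensional cone with a Euclidean space is $\frac{25}4$. So $\lambda<\lambda_H$ means $\Lambda<\frac{25}4$.

Let $\alpha\in(0,\frac52)$ be the smaller root of $\alpha(5-\alpha)=\Lambda$. Both $r^{-\alpha}$ and $r^{\alpha-5}$ are positive solutions, so $\Phi=r^{-\alpha}$ has minimal growth. The minimal factor metric is
$$r^{2\theta-2}g_H,\qquad\theta:=1-\frac{2\alpha}{n-2}\in(0,1).$$

A dilation by $\tau$ multiplies lengths in this metric by $\tau^\theta$, and the motions of $\mathbb R^{n-7}$ are isometries. Therefore
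$$d_{\mathcal S}(z,z')=c_1\,|z-z'|^\theta\qquad\text{for all }z,z'\in\Sigma.$$
We have $c_1<\infty$, because $r^{\theta-1}$ is integrable along radial segments. We also have $c_1>0$: a curve starting on $\Sigma$ stays in $\{r\le1\}$ for its first unit of $g_H$-length, and there the conformal factor is at least $1$.

It follows that
$$\dim\big(\Sigma,d_{\mathcal S}\big)=\frac{n-7}{\theta}=\frac{(n-7)(n-2)}{n-2-2\alpha}>n-7 .$$
As $\lambda\to\lambda_H$ we have $\alpha\to\frac52$, and this dimension tends to $n-2$. $\square$
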